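\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathcal{I}^{\infty}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Admissible numerators for arbitrary stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a polynomial $p$ without zeros in a product of half-planes or disks, we describe the ideal of germs $q$ such that $q/p$ stays bounded near a zero of $p$ on the distinguished boundary. The number of variables is arbitrary, and the zero may be singular and need not be isolated. Apart from a principal factor, the ideal is a finite intersection of contractions of product ideals, and membership in it is governed by the resultant of $p$ and its reflection. We find generators in closed form at non-degenerate zeros of every multiplicity, and we decide when the ideal is the integral closure of $(p,\bar p)$. Conversely, every locally stable germ with an isolated real zero has the same ideal as some stable polynomial.
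\end{abstract}
\maketitle

\section{Introduction}

Let $\uhp$ be the upper half-plane and let $d\geq1$. Write $w=(x,z)=(x_1,\dots,x_d,z)$ for points of $\C^{d+1}$. A polynomial is \emph{stable} if it does not vanish on $\uhp^{d+1}$, and a germ at $0$ is \emph{locally stable} if it does not vanish on $\uhp^{d+1}$ near $0$. For such a $p$ with $p(0)=0$, the \emph{admissible numerator problem} asks for the ideal
\[
\I_p=\{q\in\C\{x,z\}: q/p \text{ is bounded on } \uhp^{d+1}\text{ near }0\}
\]
in the ring of convergent power series. The Cayley map $\zeta_j=(1+iw_j)/(1-iw_j)$ turns this into the same question for the polydisk at $\one=(1,\dots,1)$.

In two variables the answer is a product of ideals $(z+a_j(x),x^{2L_j})$, one for each Puiseux branch of $p$. This was conjectured and partly proved by Bickel, Knese, Pascoe and Sola \cite{BKPS1}, completed by Koll\'ar \cite{Kollar}, and reproved by Knese \cite{Knese}. In more variables, the closest earlier work is \cite{BKPS2}, which treats smooth zeros, where $p$ is a unit times $z+\phi(x)$. Its main result \cite[Theorem 1.4]{BKPS2} gives generators when the initial form of $\Im\phi$ is positive definite. For other smooth zeros with $\nabla\phi(0)\in(0,\infty)^d$, in particular isolated ones, the problem is reduced to finding the germs dominated by $\Im\phi$ on $\R^d$ \cite[Theorem 1.10, Proposition 3.4]{BKPS2}. The unit ball is studied in \cite{KPS}. We know of no general result for singular zeros in three or more variables.

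Here we remove all hypotheses on $p$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to positive constants near the origin, at \emph{real} points unless we say otherwise. The reflection of a germ $F$ is $\bar F(w)=\overline{F(\bar w)}$, its initial form is its lowest nonzero homogeneous part, and $\mm$ is the maximal ideal of $\C\{x,z\}$. The \emph{real integral closure} of $F$ is the ideal
\[
\IC(F)=\{f: |f|\lesssim|F|\},
\]
taken among complex power series in the variables of $F$. We begin with a local version of the familiar fact that boundedness can be checked on the distinguished boundary (compare \cite[Remark 1.1]{BKPS2}).

\begin{prop}\label{boundary}
If $f$ is locally stable, then $\I_f=\IC(f)$.
\end{prop}

Replacing each $x_j$ by $x_j+z$ preserves stability, and by Proposition \ref{boundary} it changes $\I_p$ only by the same substitution. As $p(z,\dots,z)\not\equiv0$, we may therefore assume that $p(0,z)\not\equiv0$. Write
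\begin{equation}\label{fac}
p=u\,S\,W,
\end{equation}
where $u$ is a unit, $SW\in\C\{x\}[z]$ is the Weierstrass polynomial of $p$, and $S$ is the monic greatest common divisor of that polynomial and its reflection. By stability and continuity of roots, $SW$ has no roots in $\uhp$ when $x$ is small and real. Since $S$ has real coefficients, its roots are then real.

Call a Weierstrass polynomial $W$ of degree $M\geq1$ \emph{dissipative} if it is coprime to $\bar W$ and if, for small real $x$, we have $W(x,z)=\prod_{j=1}^M(z+\phi_j)$ with all $\Im\phi_j\geq0$. Thus $W$ in \eqref{fac} is either $1$ or dissipative. For dissipative $W$ put
\[
g(x)=\prod_j\Im\phi_j\ \prod_{j<l}|\phi_j-\overline{\phi_l}|^2,
\]
and put $g=1$ if $W=1$. The function $g$ is a nonzero constant multiple of the resultant $\Res_z(W,\bar W)$. Hence it is a nonzero real power series and lies in the ideal $(W,\bar W)$. Its real zeros are the points over which $W$ has a real root. When $M=1$ it is the function $\Im\phi$ above.

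Our main theorem extends both the local model and the product formula from two variables to all dimensions.

\begin{theorem}\label{main}
For every stable polynomial $p$, factored as in \eqref{fac},
\[
\I_p=S\cdot\IC(W).
\]
For every dissipative $W$ of degree $M$ there are finitely many real analytic germs $\sigma_i:(\R^d,0)\to(\R^d,0)$, series $a_{ij}\in\R\{y_1,\dots,y_d\}$ vanishing at $0$, and nonzero multi-indices $\alpha_{ij}$, such that
\[
|W(\sigma_i(y),z)|\asymp\prod_{j=1}^M\big(|z+a_{ij}(y)|+y^{2\alpha_{ij}}\big)
\]
and
\[
\IC(W)=\bigcap_i\Big\{q: q(\sigma_i(y),z)\in\prod_{j=1}^M\big(z+a_{ij}(y),\,y^{2\alpha_{ij}}\big)\Big\}.
\]
Each of these product ideals has $M+1$ generators.
\end{theorem}

When $d=1$ the identity map suffices, and we recover Koll\'ar's theorem. In general the $\sigma_i$ are charts of a resolution of singularities. The next result needs no resolution. It reduces the problem to the single function $g$ of $d$ variables.

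\begin{theorem}\label{resultant}
Let $W$ be dissipative and let $r$ be the remainder of $q\in\C\{x,z\}$ on Weierstrass division by $W$. Then $q\in\IC(W)$ if and only if every coefficient of
\[
R_q(\lambda,\mu)=\Res_z(W+\lambda r,\ \bar W+\mu r)\in\C\{x\}[\lambda,\mu]
\]
belongs to $\IC(g)$.
\end{theorem}

For $M=1$ the condition reads $q(x,-\phi(x))\in\IC(\Im\phi)$. This gives \cite[Proposition 3.4]{BKPS2}, now with no restriction on $\nabla\phi(0)$ beyond stability.

In computations it is easiest to use arcs. By an \emph{arc} we mean a real analytic germ $\gamma:(\R,0)\to(\R^d,0)$ with $g\circ\gamma\not\equiv0$. The Puiseux factors of $W(\gamma(t),z)$ have the form $z+a_j(t)+t^{2L_j}\eta_j(t^{1/m})$ with $a_j$ real and $\Im\eta_j(0)>0$; see \cite{BKPS1,Knese} or Lemma \ref{model}. Set
\[
J_\gamma=\prod_{j=1}^M\big(z+a_j(t),\,t^{2L_j}\big)\subset\C\{t,z\}.
\]
A family $\Gamma$ of arcs \emph{tests} $g$ if every $f\in\C\{x\}$ with $\ord f\circ\gamma\geq\ord g\circ\gamma$ for all $\gamma\in\Gamma$ belongs to $\IC(g)$.

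\begin{theorem}\label{arcs}
Let $W$ be dissipative. If $\Gamma$ tests $g$, then
\[
\IC(W)=\{q: q(\gamma(t),z)\in J_\gamma\text{ for all }\gamma\in\Gamma\}.
\]
Moreover:
\begin{enumerate}
\item[(a)] The family of all arcs tests $g$.
\item[(b)] If $0$ is an isolated real zero of $g$, then some finite family tests $g$.
\item[(c)] Suppose the initial form of $g$ is positive definite of degree $\nu$, and no nonzero form of degree less than $\nu$ vanishes on the set $\Omega\subset\R^d\setminus\{0\}$. Then the lines $t\mapsto t\omega$, $\omega\in\Omega$, test $g$.
\end{enumerate}
\end{theorem}

In case (b) we have $g\gtrsim|x|^K$ for some $K$, so $\IC(W)$ contains $(W,(x)^K)$ and hence a power of $\mm$. It is then generated by polynomials, which are found by solving a finite linear system. For a large class of singular zeros the answer has a closed form.

\begin{theorem}\label{closed}
Let $p$ be stable with $p(0)=0$. Suppose some unit multiple of $p$ equals $A+iB$, where $A,B\in\R\{x,z\}$ have initial forms $P,Q$ of degrees $M<N$. If $P$ and $Q$ have no common zero in $\R^{d+1}\setminus\{0\}$, then $N=M-1+2L$ for an integer $L\geq1$, and
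\[
\I_p=(p)+\mm^{N}.
\]
\end{theorem}

The case $M=1$, with $A=z+\Re\phi$ and $B=\Im\phi$, is \cite[Theorem 1.4]{BKPS2}.

\begin{example}
Let $n\geq2$ and $P(s)=2(s_1+\dots+s_n)^2-(s_1^2+\dots+s_n^2)$. The associated bilinear form $\langle\cdot,\cdot\rangle$ has signature $(1,n-1)$. If $a\neq0$ has non-negative entries, then $P(a)>0$, so $P$ is negative definite on $a^\perp$. Therefore $P(a+ib)=P(a)-P(b)+2i\langle a,b\rangle\neq0$ for all real $b$. It follows that $p(\zeta)=P(\one-\zeta)$ vanishes on $\overline{\D}^n$ only at $\one$, where it has a double point.

In half-plane coordinates $p$ is a constant multiple of
\[
P\Big(\frac{w_1}{1-iw_1},\dots,\frac{w_n}{1-iw_n}\Big)=P(w)+2i\big\langle w,(w_1^2,\dots,w_n^2)\big\rangle+O(|w|^4).
\]
Taking $a=(w_j^2)$ shows that the cubic term does not vanish at any real $w\neq0$ with $P(w)=0$. By Theorem \ref{closed}, for a polynomial $q$, the function $q/p$ is bounded on $\D^n$ exactly when the second order Taylor polynomial of $q$ at $\one$ is a constant multiple of $p$. $\diamond$
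\end{example}

A key step in \cite{Kollar} is that, in two variables, the real inequality defining the ideal persists at complex points. We can say precisely when this happens in general. Let $\overline{(p,\bar p)}$ be the usual integral closure, consisting of all $q$ with $|q|\lesssim|p|+|\bar p|$ on a \emph{complex} neighborhood of $0$.

\begin{cor}\label{complex}
For stable $p$ as in \eqref{fac}, the following are equivalent.
\begin{enumerate}
\item[(a)] $\I_p=\overline{(p,\bar p)}$.
\item[(b)] $\IC(g)=(g)$.
\item[(c)] Every germ vanishing on the real zeros of $g$ vanishes on its complex zeros.
\end{enumerate}
\end{cor}

Condition (c) always holds when $d=1$, and it fails at every isolated real zero of $p$ when $d\geq2$.

\begin{example}
Let $e_2=w_1w_2+w_1w_3+w_2w_3$ and $e_3=w_1w_2w_3$. The polynomial $p=e_2-ie_3=e_3\,(\sum_j1/w_j-i)$ is stable, and its zero at $0$ is neither smooth nor isolated. The common complex zeros of $p$ and $\bar p$ are the three coordinate axes. After the substitution preceding \eqref{fac}, the zero set of $g$ therefore consists of three lines defined over $\R$, and (c) holds. If $q\in\overline{(e_2,e_3)}$, then $q/e_3$ is bounded on the normal surface $e_2=0$, so it is holomorphic there. Hence $\I_p=(e_2,e_3)$. $\diamond$
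\end{example}

We turn to sharpness. It is asked in \cite{BKPS2} whether global stability restricts the local behavior of $p$, and examples with $M=1$ and arbitrary $L$ are given there. At isolated zeros, global stability imposes no restriction on the ideal or on any finite jet, up to a unit.

\begin{theorem}\label{realize}
\begin{enumerate}
\item[(a)] If $W$ is dissipative, then $W(x,z+C\sum_jx_j)$ is locally stable for all large $C>0$.
\item[(b)] Let $f$ be a locally stable germ for which $0$ is an isolated real zero, and let $K\geq1$. There are a unit $u$ and a polynomial $p$, vanishing on $\overline{\uhp}^{d+1}$ only at $0$, such that $p-uf\in\mm^K$ and $|p|\asymp|f|$. In particular $\I_p=\IC(f)$.
\end{enumerate}
\end{theorem}

Thus, up to real linear changes of variables, the ideals $\I_p$ at isolated zeros are exactly the ideals $\IC(W)$ in case (b) of Theorem \ref{arcs}. Also, every pair $(M,L)$ occurs in Theorem \ref{closed}. To see this, put $\rho=\sum x_j^2$, let $P=\prod_{j\leq M/2}(z^2-j\rho)$, multiplied by $z$ if $M$ is odd, and apply Theorem \ref{realize} to $W=P(x,z+i\rho^L)$.

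We do not give a closed list of generators, in the original coordinates, for every $p$. The last result shows that such a list would have to include generators of $\IC(G)$ for every non-negative polynomial $G$. So the appearance of $\IC(g)$ in Theorem \ref{resultant} cannot be avoided.

\begin{prop}\label{universal}
Let $G\not\equiv0$ be a polynomial with $G\geq0$ on $\R^d$ and $G(0)=0$. There is a stable polynomial $p$, equal near $0$ to a unit times $z+\phi(x)$, such that $\I_p=(z+\phi,\IC(G))$. For a suitable $G$ with $d=2$, this ideal is not generated by polynomials.
\end{prop}

Section \ref{examples} computes two singular examples. Section \ref{partI} proves the general results: Proposition \ref{boundary}, Theorems \ref{main}--\ref{arcs} and Corollary \ref{complex}. Section \ref{partII} proves Theorems \ref{closed} and \ref{realize} and Proposition \ref{universal}.

\section{Two singular examples}\label{examples}

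Here $d=2$ and $\rho=x_1^2+x_2^2$. In both examples $g$ is positive definite, so by Theorem \ref{arcs}(c) we need only the lines $x=(t,\omega t)$, $\omega\in\R$. On such a line $\rho=ct^2$ with $c=1+\omega^2$. By Theorem \ref{realize}, after a shear both ideals are of the form $\I_p$ for stable polynomials $p$.

\begin{example}
Let $W=z(z+x_1+i\rho)-\rho^2$. For real $x\neq0$ we have $W(x,0)\neq0$, and $\Im(W/z)\geq\rho$ when $\Im z\geq0$ and $z\neq0$. So $W$ is dissipative, and computing the resultant gives $g=\rho^4$. The initial forms $z(z+x_1)$ and $\rho z$ of its real and imaginary parts have common real zeros, so the hypothesis of Theorem \ref{closed} fails for them.

On our lines the roots of $W$ are
\[
-t-ict^2+O(t^3)\qquad\text{and}\qquad c^2t^3-ic^3t^4+O(t^5).
\]
Therefore
\[
J_\gamma=(z+t,t^2)(z-c^2t^3,t^4)=(z^2+tz-c^2t^4,\ t^2z,\ t^5).
\]
Modulo its first generator, this ideal is the $\C\{t\}$-span of $t^2z$ and $t^5$. Divide $q$ by $z^2+x_1z-\rho^2$, with remainder $r_0(x)+r_1(x)z$. Then $q\in\IC(W)$ exactly when $r_0$ vanishes to order $5$ and $r_1$ to order $2$ on each line. Hence
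\[
\IC(W)=\big(z^2+x_1z-\rho^2,\ z\,(x_1,x_2)^2,\ (x_1,x_2)^5\big).
\]
On the line $x_1=0$ the Puiseux data are different and $J_\gamma=(z,t^2)^2$, but we never had to examine that line. $\diamond$
\end{example}

\begin{example}
Let $W=W_+W_-$ with $W_\pm=z\pm\rho+i\rho^2$. Then $g\asymp\rho^6$ and
\[
J_\gamma=(z+ct^2,t^4)(z-ct^2,t^4)=(z^2-c^2t^4,\ t^4z,\ t^6).
\]
As before,
\[
\IC(W)=\big(z^2-\rho^2,\ z\,(x_1,x_2)^4,\ (x_1,x_2)^6\big).
\]
On the other hand $\IC(W_\pm)=(z\pm\rho,(x_1,x_2)^4)$. Setting $z=\rho$ maps the product of these two ideals into $\rho\,(x_1,x_2)^4+(x_1,x_2)^8$, which does not contain $x_1^6$. So $\I_{p_1p_2}$ can be larger than $\I_{p_1}\I_{p_2}$, even for non-degenerate smooth factors. The substitutions in Theorem \ref{main} thus cannot be omitted. A related obstruction is noted in \cite{Kollar}. $\diamond$
\end{example}

\section{Proofs, part I: the general description}\label{partI}

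We use three classical results.
\begin{itemize}
\item \emph{Abhyankar--Jung} \cite[Proposition 2.1]{PR}. If the discriminant of a monic $\Pi\in\C\{y_1,\dots,y_k\}[z]$ is a monomial times a unit, then for some $m\geq1$ the polynomial $\Pi(s_1^m,\dots,s_k^m,z)$ splits into linear factors over $\C\{s\}$.
\item \emph{Resolution} \cite[Corollary 4.9]{BM}. If $h\not\equiv0$ is real analytic on a ball $U\subset\R^d$, there are a $d$-dimensional real analytic manifold $Y$ and a proper surjective analytic map $\sigma:Y\to U$ such that $h\circ\sigma$ is a monomial times a unit in suitable coordinates centered at each point of $Y$.
\item \emph{\L ojasiewicz's inequality} \cite[Theorem 6.4]{BM}. If a germ $f$ vanishes on the real zeros of a germ $h$, then $f^m\in\IC(h)$ for some $m$.
\end{itemize}
We also use the elementary fact that $\IC(y^\kappa)=(y^\kappa)$ for a monomial $y^\kappa$.

\begin{proof}[Proof of Proposition \ref{boundary}]
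Continuity gives $\I_f\subset\IC(f)$. For the converse we first obtain a normal family of restrictions to lines, by a standard Noetherian argument.

Given $F\in\C\{w\}$, expand $F(u+\tau v)=\sum_kc_k(u,v)\tau^k$. Choose $m$ so that $c_0,\dots,c_m$ generate the ideal of all the $c_k$ in $\C\{u,v\}$. In $\C\{u,v,\tau\}$ the germ $F(u+\tau v)$ lies in $(c_0,\dots,c_m,\tau^j)$ for every $j$. By Krull's intersection theorem it lies in $(c_0,\dots,c_m)$. So, with $\|F\|_{u,v}=\max_{k\leq m}|c_k(u,v)|$ and $\delta$ small,
\[
|F(u+\tau v)|\leq C\|F\|_{u,v}\qquad\text{for complex }|u|,|v|,|\tau|<\delta.
\]
The functions $\tau\mapsto F(u+\tau v)/\|F\|_{u,v}$, where defined, thus form a normal family on $|\tau|<\delta$. No limit of them is identically zero, since one of their first $m+1$ Taylor coefficients has modulus one.

Now let $|q|\leq C_0|f|$ at real points near $0$. Suppose that $|q/f|(w_n)\to\infty$ for a sequence $w_n\to0$ in $\uhp^{d+1}$. Take a $\delta$ that works for both $f$ and $q$. Write $w_n=u_n+\frac{i\delta}{2}v_n$, with $u_n$ real and $v_n\in(0,\infty)^{d+1}$. Put $f_n(\tau)=f(u_n+\tau v_n)$ and $a_n=\|f\|_{u_n,v_n}$, and define $q_n$ and $b_n$ in the same way from $q$. For large $n$ neither function vanishes at $i\delta/2$, so $a_n,b_n>0$. Along a subsequence, $f_n/a_n\to f_\infty\not\equiv0$ and $q_n/b_n\to q_\infty\not\equiv0$ locally uniformly.

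Evaluating $|q_n|\leq C_0|f_n|$ at a real point where $q_\infty\neq0$ shows that $b_n/a_n$ is bounded. Choose $\delta'\in(\delta/2,\delta)$ so that $f_\infty$ has no zeros on $|\tau|=\delta'$. For large $n$ the functions $q_n/f_n$ are uniformly bounded on this circle. They are bounded by $C_0$ on $[-\delta',\delta']$, so they have no poles there. By local stability they have no poles in the upper half-disk. The maximum principle now bounds $(q_n/f_n)(i\delta/2)=(q/f)(w_n)$ uniformly, a contradiction.
\end{proof}

The following lemma is the core of Theorem \ref{main}. For $k=1$ its hypothesis is automatic, and its conclusions are those of \cite{BKPS1,Kollar,Knese}. Combining resolution with the Abhyankar--Jung theorem is the method of Kurdyka and P\u{a}unescu \cite{KP} for real-rooted polynomials. Interpolation at generic real nodes is used in two variables in \cite{Knese}.

\begin{lemma}\label{model}
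Let $V\in\C\{y_1,\dots,y_k\}[z]$ be dissipative of degree $M$. Suppose the discriminant of the square-free part of $V\bar V$ is a monomial times a unit. Write $s^m=(s_1^m,\dots,s_k^m)$. Then for some $m$,
\[
V(s^m,z)=\prod_{j=1}^M\big(z+a_j(s^m)+\epsilon_j(s^m)\eta_j(s)\big),
\]
where $a_j\in\R\{y\}$, $a_j(0)=0$, $\epsilon_j=y^{2\alpha_j}$ with $\alpha_j\neq0$, $\eta_j\in\C\{s\}$ and $\Im\eta_j(0)>0$. Moreover
\begin{equation}\label{modeleq}
|V|\asymp\prod_j(|z+a_j|+\epsilon_j),\qquad \IC(V)=\prod_j(z+a_j,\epsilon_j),
\end{equation}
and this ideal has $M+1$ generators.
\end{lemma}

\begin{proof}
\emph{Step 1: the roots.} By Abhyankar--Jung, $V(s^m,z)=\prod_j(z+\psi_j(s))$ with $\psi_j\in\C\{s\}$ and $\psi_j(0)=0$. Then $\bar V(s^m,z)=\prod_j(z+\bar\psi_j(s))$. Each difference $\psi_j-\bar\psi_l$ is nonzero because $V$ and $\bar V$ are coprime. It therefore divides the discriminant, and so it is a monomial times a unit.

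Fix $j$ and write $\psi_j=\sum_\beta c_\beta s^\beta$. Let $X$ be the group of $\chi\in\C^k$ with $\chi_i^{2m}=1$ for all $i$, acting coordinatewise. For $\chi\in X$, the polynomial $\bar V(s^m,z)$ is unchanged by $s\mapsto\chi^{-2}s$. Hence $\bar\psi_j(\chi^{-2}s)=\bar\psi_l(s)$ for some $l$. For real $s$ this gives $\overline{\psi_j(\chi s)}=\bar\psi_j(\chi^{-1}s)=\bar\psi_l(\chi s)$, and so
\[
\sum_\beta\Im(c_\beta\chi^\beta)s^\beta=\Im\big(\psi_j(\chi s)\big)=\frac1{2i}(\psi_j-\bar\psi_l)(\chi s)=s^{\beta(\chi)}u_\chi(s)
\]
for some multi-index $\beta(\chi)$ and unit $u_\chi$. Since $(\chi s)^m$ is real, the left side is non-negative, and $u_\chi(0)>0$. In the coordinatewise order, therefore,
\begin{equation}\label{signs}
\Im(c_\beta\chi^\beta)=0\ \text{ unless }\beta\geq\beta(\chi),\qquad \Im(c_\beta\chi^\beta)>0\ \text{ if }\beta=\beta(\chi).
\end{equation}

Let $\beta_0$ be minimal among the $\beta(\chi)$. By \eqref{signs}, the numbers $\Im(c_{\beta_0}\chi^{\beta_0})$ are non-negative and not all zero. So $\sum_{\chi}\chi^{\beta_0}\neq0$, and the character $\chi\mapsto\chi^{\beta_0}$ is trivial. That is, $\beta_0=2m\alpha_j$ for a multi-index $\alpha_j$. Now $\Im(c_{\beta_0}\chi^{\beta_0})=\Im c_{\beta_0}>0$ for every $\chi$. By \eqref{signs} and minimality, $\beta(\chi)=\beta_0$ for every $\chi$. Also $\alpha_j\neq0$, since $c_0=0$.

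If $\beta\not\geq\beta_0$ and $c_\beta\neq0$, then $c_\beta\chi^\beta$ is real for all $\chi\in X$. This forces $c_\beta$ to be real and every entry of $\beta$ to be divisible by $m$. These terms therefore sum to $a_j(s^m)$ with $a_j\in\R\{y\}$. The remaining terms sum to $s^{\beta_0}\eta_j(s)$ with $\eta_j(0)=c_{\beta_0}$. This proves the factorization.

If $\eta$ ranges over a compact subset of $\uhp$, then
\begin{equation}\label{elem}
|\xi+\epsilon\eta|\asymp|\xi|+\epsilon\qquad(\xi\in\R,\ \epsilon\geq0).
\end{equation}
Every small real $y$ equals $s^m$ for some small complex $s$, so the estimate in \eqref{modeleq} follows. It shows that $J=\prod_j(z+a_j,\epsilon_j)$ is contained in $\IC(V)$.

\emph{Step 2: real nodes.} Let $j\neq l$, and let $\psi_j-\bar\psi_l$ be $s^\kappa$ times a unit. For real $s$ and $y=s^m$, \eqref{elem} gives
\[
|s^\kappa|\asymp|(a_j-a_l)+\epsilon_j\eta_j-\epsilon_l\bar\eta_l|\asymp|a_j-a_l|+\epsilon_j+\epsilon_l .
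\]
So $a_j-a_l$, $\epsilon_j$ and $\epsilon_l$ are divisible by $s^\kappa$, and at least one of the quotients is a unit. As all three are series in $s^m$, it follows that $s^\kappa$ is a monomial $\theta_{jl}$ in $y$, and that the quotients are series in $y$.

Put $b_j=-a_j+t_j\epsilon_j$, with real constants $t_j$. The value of $(b_j-b_l)/\theta_{jl}$ at $0$ is an affine function of $(t_j,t_l)$ that is not identically zero. We can thus choose the constants so that every $b_j-b_l$ with $j\neq l$ is $\theta_{jl}$ times a unit.

\emph{Step 3: interpolation.} Let $q\in\IC(V)$. By the estimate in \eqref{modeleq},
\[
|q(y,b_j)|\lesssim\prod_l(|b_j+a_l|+\epsilon_l)\lesssim\epsilon_j\prod_{l\neq j}|\theta_{jl}|.
\]
The right side is the modulus of a monomial. Hence $q(y,b_j)=h_j\epsilon_j\prod_{l\neq j}(b_j-b_l)$ for some $h_j\in\C\{y\}$. Weierstrass division by $\prod_l(z-b_l)$, followed by Lagrange's formula for the remainder, gives
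\[
q=h\prod_l(z-b_l)+\sum_{j=1}^Mh_j\,\epsilon_j\prod_{l\neq j}(z-b_l)
\]
with $h\in\C\{y,z\}$. Since $z-b_l\in(z+a_l,\epsilon_l)$, the $M+1$ series $\prod_l(z-b_l)$ and $\epsilon_j\prod_{l\neq j}(z-b_l)$ lie in $J$. So they generate $\IC(V)$, and $\IC(V)=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{boundary}, $\I_p=\IC(SW)$, and this contains $S\cdot\IC(W)$. Let $q\in\IC(SW)$ and let $r$ be its remainder on division by $S$. Then $|r|\lesssim|S|$. For small real $x$ the roots of $S(x,\cdot)$ are real and small, so $r(x,\cdot)$ vanishes at each of them with at least the same multiplicity. Its degree is smaller than that of $S$, so $r=0$. By continuity $q/S\in\IC(W)$. This proves the first assertion.

Now let $W$ be dissipative. Let $\Pi$ be the square-free part of $W\bar W$, and let $\Delta\in\R\{x\}\setminus\{0\}$ be its discriminant. Take a resolution $\sigma:Y\to U$ of $g\Delta$. At each $\xi\in\sigma^{-1}(0)$ we have coordinates $y$ in which $g\circ\sigma$ and $\Delta\circ\sigma$ are monomials times units. Then $V_\xi=W(\sigma(y),z)$ is dissipative, and $\Pi(\sigma(y),z)$ is the square-free part of $V_\xi\bar V_\xi$. So Lemma \ref{model} applies to $V_\xi$. Define ideals
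\[
I_\xi=\{q\in\C\{x,z\}: q(\sigma(y),z)\in\IC(V_\xi)\}.
\]

Clearly $\IC(W)\subset I_\xi$. Suppose $q$ lies in every $I_\xi$. As $\sigma^{-1}(0)$ is compact, $|q(\sigma(\cdot),z)|\leq C|W(\sigma(\cdot),z)|$ on a neighborhood of $\sigma^{-1}(0)$ for small real $z$. Since $\sigma$ is proper and surjective, $q\in\IC(W)$. Thus $\IC(W)=\bigcap_\xi I_\xi$.

Each $I_\xi$ is finitely generated, and its generators satisfy the defining inequality on a common neighborhood of $(\xi,0)$. So $I_\xi\subset I_{\xi'}$ for all $\xi'\in\sigma^{-1}(0)$ near $\xi$. By compactness, finitely many of the $I_\xi$ already have intersection $\IC(W)$. Let the $\sigma_i$ be the germs of $\sigma$ at the corresponding points, and apply \eqref{modeleq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resultant}]
We have $q\in\IC(W)$ if and only if $r\in\IC(W)$. The quotient $r/W$ is uniformly bounded when $x$ is small and $|z|$ is bounded below, because $\deg_zr<M$. So $q\in\IC(W)$ if and only if there is a $C>0$ with
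\begin{equation}\label{slice}
|r(x,z)|\leq C|W(x,z)|\qquad\text{for small real $x$ and all real $z$.}
\end{equation}
Note that $R_q(0,0)$ is a nonzero constant multiple of $g$.

Assume \eqref{slice}, and fix a small real $x$ with $g(x)\neq0$. The roots of $W(x,\cdot)$ lie in the open lower half-plane. For $|\lambda|<1/C$ the monic polynomial $W+\lambda r$ has no real root, so by continuity its roots stay in the lower half-plane. Since $|\bar W|=|W|$ at real points, the roots of $\bar W+\mu r$ likewise stay in $\uhp$ for $|\mu|<1/C$. Thus $R_q$ has no zeros in the bidisk $|\lambda|,|\mu|<1/C$.

For $(\lambda,\mu)$ in this bidisk, $\tau\mapsto R_q(\tau\lambda,\tau\mu)$ has degree at most $2M$ and no zeros in $|\tau|\leq1$. Factoring it gives $|R_q(\lambda,\mu)|\leq4^M|R_q(0,0)|$. By Cauchy's estimates, each coefficient of $R_q$ is at most a fixed multiple of $g(x)$ in modulus. This extends by continuity to the points where $g(x)=0$.

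Conversely, suppose each coefficient is bounded by a fixed multiple of $|g(x)|$. Then there is a $\delta>0$, independent of $x$, such that $R_q(\lambda,\mu)\neq0$ whenever $g(x)\neq0$ and $|\lambda|,|\mu|\leq\delta$. Take such an $x$ and any $z$ with $r(x,z)\neq0$. For $\lambda=-W(x,z)/r(x,z)$ and $\mu=-\bar W(x,z)/r(x,z)$, the two polynomials in the resultant have the common root $z$. So this pair $(\lambda,\mu)$ lies outside the bidisk of radius $\delta$, which means that
\begin{equation}\label{both}
|r(x,z)|\leq\delta^{-1}\max\{|W(x,z)|,|\bar W(x,z)|\}.
\end{equation}
By continuity \eqref{both} also holds where $g(x)=0$. At real points it is \eqref{slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arcs}]
For an arc $\gamma$, the polynomial $W_\gamma=W(\gamma(t),z)$ is dissipative, with $g\circ\gamma$ in the role of $g$. Lemma \ref{model} gives $\IC(W_\gamma)=J_\gamma$. Weierstrass division and resultants commute with the substitution $x=\gamma(t)$. So, by Theorem \ref{resultant} for $W_\gamma$, we have $q(\gamma(t),z)\in J_\gamma$ exactly when every coefficient $f$ of $R_q$ satisfies $\ord f\circ\gamma\geq\ord g\circ\gamma$. If $\Gamma$ tests $g$, this holds for all $\gamma\in\Gamma$ exactly when the coefficients lie in $\IC(g)$. Theorem \ref{resultant} for $W$ now gives the first assertion.

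(a) This is the usual arc criterion for real integral closure; compare \cite{Gaffney,Kollar}. Let $f\notin\IC(g)$ and let $\sigma$ be a resolution of $g$. By properness and surjectivity, there is a point of $\sigma^{-1}(0)$ at which $g\circ\sigma$ is $y^\kappa$ times a unit and $y^\kappa$ does not divide $f\circ\sigma$. Then $f\circ\sigma$ contains a monomial $y^\beta$ with $\beta_i<\kappa_i$ for some $i$. Choose positive integers $n_1,\dots,n_d$ with $n\cdot\beta<n\cdot\kappa$, and put $\gamma(t)=\sigma(c_1t^{n_1},\dots,c_dt^{n_d})$. The coefficient of $t^{n\cdot\beta}$ in $f\circ\gamma$ is a nonzero polynomial in $c$. For generic real $c$, therefore, $\ord f\circ\gamma\leq n\cdot\beta<n\cdot\kappa=\ord g\circ\gamma$.

(b) By \L ojasiewicz's inequality, $\IC(g)$ has finite codimension in $\C\{x\}$. By (a), it is the intersection of the subspaces $\{f:\ord f\circ\gamma\geq\ord g\circ\gamma\}$. So finitely many of these suffice.

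(c) Here $g\asymp|x|^\nu$. If $f$ vanishes to order at least $\nu$ on each of the lines, then its homogeneous parts of degree less than $\nu$ vanish on $\Omega$. They are therefore zero, and $f\in(x)^\nu\subset\IC(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complex}]
If $W=1$, all three statements hold. So let $W$ be dissipative. The inclusion $\overline{(p,\bar p)}\subset\I_p$ always holds, by Proposition \ref{boundary}.

(b)$\Rightarrow$(a). For $q\in\IC(W)$ the coefficients of $R_q$ are multiples of $g$. They are thus bounded by a multiple of $|g(x)|$ for complex $x$ too, and the proof of \eqref{both} applies at complex points. Hence $Sq\in\overline{(p,\bar p)}$.

(a)$\Rightarrow$(c). Let $f\in\C\{x\}$ vanish on the real zeros of $g$. Then $f^m\in\IC(g)$ for some $m$. Since $g\in(W,\bar W)$, we get $Sf^m\in\I_p$. By (a), $|f^m|\lesssim|W|+|\bar W|$ at complex points. Over each small complex zero of $g$ the polynomials $W$ and $\bar W$ have a small common root, so $f$ vanishes there.

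(c)$\Rightarrow$(b). Let $0\neq f\in\IC(g)$ and write $f/g=f_1/g_1$ in lowest terms, so that $|f_1|\lesssim|g_1|$. Let $h$ be the product of the irreducible factors of $g$ that do not divide $g_1$. Then $f_1h$ vanishes on the real zeros of $g$, and so on its complex zeros. By the Nullstellensatz every irreducible factor of $g_1$ divides $f_1h$. As $g_1$ is coprime to $f_1h$, it is a unit.
\end{proof}

\section{Proofs, part II: generators and constructions}\label{partII}

\begin{proof}[Proof of Theorem \ref{closed}]
The function $|P|+|Q|$ is bounded below on the real unit sphere. At a small real point $w$, therefore, either $|A|\gtrsim|w|^M$ or $|B|\gtrsim|w|^N$. Thus $|p|\gtrsim|w|^N$, and $(p)+\mm^N\subset\I_p$ by Proposition \ref{boundary}. In particular the real zero is isolated. So $p(0,z)\not\equiv0$ in the given coordinates, $S=1$, and $g(x)>0$ for small real $x\neq0$.

We first reduce to the case $A+iB=W$. Write $A+iB=vW$ with $v$ a unit, and let $M_0=\deg_zW$. On every real line $\gamma$ we have $W(\gamma(t),z)\in J_\gamma\subset(t,z)^{M_0}$. Hence $W$ has order $M_0$, so $M_0=M$, and the initial form $P/v(0)$ of $W$ is monic in $z$. Thus $v(0)$ is real, and we may scale so that $v(0)=1$. For real $x$, the real polynomial $P(x,z)=\lim_{t\searrow0}t^{-M}W(tx,tz)$ has no roots in $\uhp$. So all its roots are real. In particular $P$ has nonzero real zeros, and $Q$ is not a multiple of $P$.

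Write $W=A_0+iB_0$ and $v=v_1+iv_2$ with real series, so that $B=v_1B_0+v_2A_0$. The initial form $Q_0$ of $B_0\neq0$ has degree less than $M$ in $z$. The term $v_2A_0$ is zero or has an initial form divisible by $P$. These two initial forms cannot cancel, and $Q$ is not a multiple of $P$. So $Q_0$ has degree $N$ and $Q\equiv Q_0$ modulo $P$. Thus $A_0$ and $B_0$ satisfy the hypothesis, and we may assume $A+iB=W$.

Next we use the Hermite--Biehler argument. For small real $x$ and $z\in\uhp$ we have $|A-iB|\leq|A+iB|$, since the roots of $W$ lie in the closed lower half-plane. Equivalently, the product of $B(x,z)$ with the complex conjugate of $A(x,z)$ has non-positive imaginary part. Rescaling gives
\[
\Im\frac{Q(x,z)}{P(x,z)}\leq0\qquad(x\in\R^d,\ z\in\uhp).
\]
A rational function with this property has only simple real poles, with positive residues. For real $x\neq0$, every root of $P(x,\cdot)$ is a pole, by hypothesis. So $P(x,\cdot)$ has $M$ simple real roots, and $Q/\partial_zP>0$ at each of them. Replacing $(x,z)$ by $(-x,-z)$ shows that $N-(M-1)$ is even. As $N>M$, it equals $2L$ with $L\geq1$.

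Finally, let $q\in\IC(W)$ have an initial form $q_k$ of degree $k<N$. Let $P(x_0,z_0)=0$ with $x_0\neq0$ real. The implicit function theorem, applied to $t^{-M}A(tx_0,tz)$, gives a real function $z(t)\to z_0$ with $A(tx_0,tz(t))=0$. Along this curve $|q|\lesssim|B|\lesssim|t|^N$, so $q_k(x_0,z_0)=0$. The remainder of $q_k$ on division by $P$ thus has $M$ distinct roots over each real $x_0\neq0$, and so it is zero. Now $q-(q_k/P)W$ lies in $\IC(W)$ and has order greater than $k$. Repeating this step gives $q\in(W)+\mm^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
(a) We use a classical estimate from the theory of hyperbolic equations. For small complex $x$ let $h(x)=\max\{\Im z:W(x,z)=0\}$. This continuous function is the logarithm of the spectral radius of $\exp(-iT(x))$, where $T(x)$ is the companion matrix of $W(x,\cdot)$. The logarithm of the spectral radius of a holomorphic matrix function is subharmonic \cite[Theorem 6.4.2]{Ransford}, so $h$ is subharmonic on complex lines.

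Choose $\delta>0$ so that, on $|x|\leq2\delta$, we have $h\leq1$ everywhere and $h\leq0$ at real points. Let $u,v$ be real with $|u|<\delta$ and $0<|v|<\delta$. On the half-disk $|\tau|<\delta$, $\Im\tau>0$, the function $h(u+\tau v/|v|)$ is at most the harmonic measure of the circular arc. At $\tau=i|v|$ this gives
\[
h(u+iv)\leq\frac4\pi\arctan\frac{|v|}{\delta}\leq\frac{4|v|}{\pi\delta}.
\]
If $C\geq4/(\pi\delta)$, and $(x,z)\in\uhp^{d+1}$ is small, then $\Im(z+C\sum_jx_j)>C|\Im x|\geq h(x)$. So $z+C\sum_jx_j$ is not a root of $W(x,\cdot)$.

(b) Put $n=d+1$. After increasing $K$, \L ojasiewicz's inequality gives $\mm^K\subset\IC(f)$. By Proposition \ref{boundary} and continuity, $|f|\gtrsim|w|^K$ on $\overline{\uhp}^n$ near $0$. Let $f_1(\zeta)$ be $f$ expressed in the Cayley variables. There is a ball $U$ about $\one$ such that $f_1$ is holomorphic near $\overline U$ and $|f_1|\geq c|\zeta-\one|^K$ on $\overline U\cap\overline{\D}^n$.

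Let $Z$ be the zero set of $f_1$ in $\overline U$. The compact set $Z\cap\partial U$ misses $\overline{\D}^n$, so it misses a larger open polydisk $\Omega\supset\overline{\D}^n$ centered at $0$. The functions $f_1$ on $U\cap\Omega$ and $1$ on $\Omega\setminus Z$ then form multiplicative Cousin data on $\Omega$. The multiplicative Cousin problem is solvable on a polydisk \cite[Section 5.5]{Hormander}. So there is a holomorphic $F$ on $\Omega$, without zeros off $Z$, such that $F/f_1$ is holomorphic and zero-free on $U\cap\Omega$. By compactness, $|F|\geq c'|\zeta-\one|^K$ on all of $\overline{\D}^n$.

As $\Omega$ is convex, Taylor's formula with integral remainder gives
\[
F=F_0+\sum_{|\alpha|=K}(\zeta-\one)^\alpha F_\alpha,
\]
where $F_0$ is a polynomial and the $F_\alpha$ are holomorphic on $\Omega$. Replace each $F_\alpha$ by a polynomial that is sufficiently close to it on $\overline{\D}^n$. This produces a polynomial $p_1$ such that $p_1-F$ vanishes to order $K$ at $\one$ and $|p_1-F|\leq\frac12|F|$ on $\overline{\D}^n$. Then $p(w)=p_1(\zeta(w))\prod_j(1-iw_j)^{\deg p_1}$ has all the required properties.
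\end{proof}

\begin{proof}[Proof of Proposition \ref{universal}]
Choose $m$ with $2m\geq\deg G$ and put $D=\prod_j(1+x_j^2)^m$. Choose $c>0$ with $cG\leq D$ on $\R^d$, and set
\[
F(x)=\frac{D(x)-cG(x)}{\prod_j(1-ix_j)^{2m}}.
\]
The numerator has degree at most $2m$ in each $x_j$, so $F$ is a polynomial in the Cayley variables. On $\R^d$ we have $|F|=1-cG/D\leq1$. Hence $|F|\leq1$ on $\uhp^d$. Since $|1+iz|<|1-iz|$ on $\uhp$, the polynomial
\[
p(x,z)=\big[(1-iz)-(1+iz)F(x)\big]\prod_j(1-ix_j)^{2m}
\]
is stable. We have $F(0)=1$, so $p$ is a unit times $z+\phi$, where $\phi=i(1-F)/(1+F)$. At real points
\[
\Im\phi=\frac{1-|F|^2}{|1+F|^2}\asymp G.
\]
By Theorems \ref{main} and \ref{resultant}, $q\in\I_p$ exactly when $q(x,-\phi(x))\in\IC(G)$. This is the first assertion.

For the second, take $G=h^2$ with $h=x_2(x_1^2+x_2^2)-x_1^4$. The polynomial $h$ is irreducible over $\C$, being a sum of coprime forms of consecutive degrees. In $\R\{x\}$, the implicit function theorem applied to $x_2/x_1$ gives $h=h_1h_2$, where $h_1=x_2-x_1^2+\cdots$ defines a smooth real curve and $h_2$ has initial form $x_1^2+x_2^2$.

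If $q\in\I_p$ is a polynomial, then $q(x,-\phi(x))$ is a rational function, regular at $0$, which vanishes on this curve. Its numerator is therefore divisible by $h$. If polynomials generated $\I_p$, we would get $\IC(G)\subset(h)$. But $h_1^2x_1^4$ lies in $\IC(G)$, because $h_2\asymp|x|^2$. It is not divisible by $h_2$, because its initial form is $x_1^4x_2^2$.
\end{proof}

\end{document}
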